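\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Oh}{\mathcal O}
\newcommand{\Ot}{\widetilde{\mathcal O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\inv}[1]{\textbf{(i#1)}}

\title{Optimal quantum pattern matching and near-optimal minimal rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a pattern of length $m$ and $T$ a text of length $n\geq m$, both
accessible only through quantum queries. How many queries does it take to find
$P$ in $T$? Since the work of Ramesh and Vinay, the lower bound
$\Omega(\sqrt n)$ has been matched only up to logarithmic factors. We show that
$\Oh(\sqrt n)$ queries suffice, for every $m$ and every alphabet, even if a query
merely tests two letters for equality. The same bound holds for computing the
longest border of a word. We then find the lexicographically minimal rotation of
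a word with $\Oh(\sqrt{n\log n})$ queries, or in time $\sqrt n\log^{\Oh(1)}n$.
This improves on $\sqrt n\cdot 2^{\Oh(\sqrt{\log n})}$ and answers a question of
Akmal and Jin.
\end{abstract}

\section{Introduction}

On a classical computer, pattern matching is no harder than looking for a single
letter: the Knuth-Morris-Pratt algorithm~\cite{KMP} takes linear time whatever
the pattern is. A quantum computer finds a single letter with $\Oh(\sqrt n)$
queries~\cite{Grover}, which is optimal~\cite{BBBV}. Our first question is
whether a whole pattern can be found at this price as well.

Ramesh and Vinay~\cite{RV} combined Grover's search with Vishkin's deterministic
sampling~\cite{Vishkin} and obtained time $\Ot(\sqrt n)$, where $\Ot$ hides
polylogarithmic factors. The best query bound we know of is
\[
\Oh\Big(\sqrt{n\log m}+\sqrt{m\log^3 m\log\log m}\Big),
\]
due to Wang and Ying~\cite{WY}. The logarithms have two sources. A deterministic
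sample has about $\log m$ letters, which are checked at every position of the
text. Moreover, each of these letters is found by a separate search through the
pattern. Inputs other than worst-case ones have been studied
too~\cite{ACG,Montanaro}; all our bounds are for the worst case.

We remove both losses and show that the query complexity of pattern matching is
$\Theta(\sqrt n)$ for all $1\leq m\leq n$. As a consequence, the longest border
and the shortest period of a word can be found with $\Oh(\sqrt n)$ queries.

Our second question concerns the lexicographically minimal rotation, the usual
canonical form of a cyclic word. Wang and Ying~\cite{WY} found it with
$\Oh(n^{3/4})$ queries. Akmal and Jin~\cite{AJ} achieved time $n^{1/2+o(1)}$ and
asked whether the factor $n^{o(1)}$ can be made polylogarithmic. Childs et
al.~\cite{CKKSW} did so for the query complexity of checking a given answer.
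Wang~\cite{Wang} improved the bound for checking to
$\Oh(\sqrt{n\log^3n\log\log n})$, and the bound for finding to
$\sqrt n\cdot2^{\Oh(\sqrt{\log n})}$. To our knowledge these are the best
previous results. We find the minimal rotation with $\Oh(\sqrt{n\log n})$
queries, which improves both, and a variant of the algorithm runs in time
$\Ot(\sqrt n)$.

A related idea appears in the work of Gawrychowski, Je\.z and
Je\.z~\cite{GJJ} on validating failure functions. They observed that long
non-extensible matches are sparse: $2^k$ consecutive entries of the strong
failure function contain only $\Oh(1)$ distinct values from $[2^k,2^{k+1})$. They
could therefore sort the matches by scale and spend $k^2$ bits on each value at
scale $k$, since $\sum_k k^2/2^k$ converges. Our accounting is similar, with queries in place
of bits. In pattern matching, a long comparison is expensive, but the place
where it fails yields a fragment with sparse occurrences, and this progress pays
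for the comparison. For rotations, we keep at most one non-extensible match per
scale and segment, which lets us sample a better rotation quickly. The forms of
sparsity that we need are simpler than the lemma of~\cite{GJJ}, and we prove
them directly.

\section{Preliminaries}

Words are indexed from $0$, and $X[i\dd j)$ stands for $X[i]\ldots X[j-1]$.
Intervals consist of integers. A word $Y$ \emph{occurs at} $t$ in $X$ if
$X[t\dd t+|Y|)=Y$. A \emph{border} of $X$ is a proper prefix that is also a
suffix. For $d\geq1$, a position $i\geq d$ is a \emph{$d$-break} of $X$ if
$X[i]\neq X[i-d]$, and $d$ is a \emph{period} of $X$ if there is no $d$-break. If
$Y$ occurs at $t$ in $X$, then for $d\leq i<|Y|$
\begin{equation}\label{eq:break}
i \text{ is a $d$-break of } Y \iff t+i \text{ is a $d$-break of } X \enspace .
\end{equation}

A \emph{query} compares the letters at two positions of the input, possibly in
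superposition. It tests equality in Section~\ref{sec:matching} and order in
Section~\ref{sec:rotation}. An oracle that returns letters simulates a query
with $\Oh(1)$ calls. We say that a value \emph{has cost} $q$ if some algorithm
that always makes at most $q$ queries outputs it with probability at least $2/3$.
The value may be ``none''. Taking the majority of $\Oh(\log(1/\varepsilon))$ runs
reduces the error to $\varepsilon$. We often use the fact that
$\sum_{i\geq1}i^c\rho^i=\Oh(1)$ for constants $c$ and $0<\rho<1$.

We rely on two known results. The first is search with unreliable subroutines.

\begin{proposition}[\cite{HMW}]\label{prop:or}
If each of $r$ bits has cost $q\geq1$, then their disjunction has cost
$\Oh(q\sqrt r)$.
\end{proposition}

The second is a special case of the tightness of the adversary bound.

\begin{proposition}[\cite{LMRSS,Reichardt}]\label{prop:adv}
Let $\mathcal Y,\mathcal Z\subseteq\{0,1\}^I$ be disjoint. Suppose that there are
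vectors $u_y,v_z\in\mathbb R^I$ such that, for all $y\in\mathcal Y$ and
$z\in\mathcal Z$,
\[
\|u_y\|^2\leq W_1,\qquad \|v_z\|^2\leq W_0,\qquad
\sum_{i\colon y_i\neq z_i}u_y(i)\,v_z(i)=1 \enspace .
\]
Then $\Oh(\sqrt{W_0W_1})$ quantum queries to the bits distinguish $\mathcal Y$
from $\mathcal Z$ with probability at least $2/3$.
\end{proposition}

The next lemma is standard. In particular, it finds the first mismatch between
two fragments of length $r$, or the first or last $d$-break among $r$ positions,
at cost $\Oh(\sqrt r)$.

\begin{lemma}\label{lem:first}
If each of $r$ bits has cost $q\geq1$, then the index of the first one (or the
last one) among them has cost $\Oh(q\sqrt r)$.
\end{lemma}

\begin{proof}
Pad with zeros so that $r$ is a power of two, and use binary search. Step $i$
applies Proposition~\ref{prop:or} to $r/2^i$ bits with error $2^{-i}/10$, which
takes $\Oh(iq\sqrt{r/2^i})$ queries. These bounds sum to $\Oh(q\sqrt r)$. At the
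end, evaluate the remaining bit with error $1/10$.
\qed
\end{proof}

The following lemma searches a matrix for a row of ones at a cost that does not
depend on the length of the rows. It is an instance of the weighted span program
for $st$-connectivity~\cite{BR}, and is related to search with variable
times~\cite{Ambainis}.

\begin{lemma}\label{lem:rows}
In a binary matrix with columns $1,2,\ldots,k$, let $f(x)$ be the column of the
first zero in row $x$. For any given $W\geq1$, $\Oh(\sqrt W)$ queries to the
entries distinguish the following cases with probability at least $2/3$:
\begin{enumerate}
\item some row consists of ones;
\item every row contains a zero, and $\sum_x f(x)^2\leq W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a matrix $y$ of the first kind, fix a row $x_0$ of ones and put
$u_y(x_0,j)=1/j$ for all $j$. For a matrix $z$ of the second kind, put
$v_z(x,f(x))=f(x)$ for all $x$. All other coordinates are zero. The two supports
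meet only at $(x_0,f(x_0))$. There $y$ and $z$ differ, and the product of the
coordinates is $1$. Since $\|u_y\|^2<2$ and $\|v_z\|^2\leq W$,
Proposition~\ref{prop:adv} applies.
\qed
\end{proof}

Note that the first case assumes nothing about the remaining rows. Finally, we
sample by isolation, in the manner of Valiant and Vazirani~\cite{VV}. Suppose
that some items are arranged in groups of $4N$ slots, with at most one item per
slot. A \emph{draw} selects a uniformly random slot in each group, pairwise
independently.

\begin{lemma}\label{lem:draw}
Suppose that at most $N$ items are marked and at least $N/4$ of the marked items
are good. With probability at least $3/64$, exactly one marked item is drawn and
it is good.
\end{lemma}

\begin{proof}
A fixed good item is drawn with probability $1/(4N)$. Given that, any other
marked item is drawn with probability at most $1/(4N)$, so with probability at
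least $3/4$ none is. These events are disjoint for distinct good items.
\qed
\end{proof}

\section{Pattern matching}
\label{sec:matching}

\subsubsection*{Overview of the algorithm}
We want a cheap local condition that holds at only a few positions of $P$.
Finding the positions of $T$ where it holds then tells us how $P$ can be aligned.
The condition consists of a fragment with sparse occurrences, the anchor, and of
some single-letter tests. As in~\cite{RV,Vishkin}, a test is obtained from a
mismatch between two positions that still satisfy the condition.

We choose these positions close to each other and compare only a few times more
letters than the distance allowed between them. Hence the comparison is cheap
while many positions remain. If it finds no mismatch, we have found a periodic
fragment. We follow that fragment until it cannot be extended, and then replace
the whole condition by it. An anchor never refers to an earlier one, so constant
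factors do not accumulate.

For now assume that $m$ exceeds a suitable constant. The letter $X$ denotes
either $P$ or $T$, and a comparison with a position outside $X$ counts as a
mismatch.

\subsubsection*{Anchors}
Let $h$ be a power of two. A fragment $U$ of $P$ is an \emph{anchor with spacing
$h$} if any $h$ consecutive positions of $X$ contain at most one position at which
$U$ occurs, and this position has cost $\Oh(\sqrt h)$. The hidden constant is
absolute. We use two kinds of anchors. In both lemmas $\Delta\geq2$ is a power of
two.

\begin{lemma}\label{lem:break}
Let $d\leq\Delta$ and $4\Delta\leq\ell<8\Delta$ be known. If $U$ has length
$\ell+1$ and its only $d$-break is $\ell$, then $U$ is an anchor with spacing
$\Delta$.
\end{lemma}

\begin{proof}
Suppose that $U$ occurs at $t\in[x,x+\Delta)$. By~\eqref{eq:break}, $t+\ell$ is a
$d$-break of $X$ and there is none in $[t+d,t+\ell)$. As
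$t+d\leq x+2\Delta\leq t+\ell<x+9\Delta$, the position $t+\ell$ is the first
$d$-break of $X$ in $[x+2\Delta,x+9\Delta)$. This determines $t$. We find that
break and verify the resulting candidate, both by Lemma~\ref{lem:first}.
\qed
\end{proof}

\begin{lemma}\label{lem:short}
Suppose that $U$ has length $4\Delta$ and no period $d\leq\Delta$, and that we
know which of its letters are equal. Then $U$ is an anchor with spacing
$\Delta/2$.
\end{lemma}

\begin{proof}
Two occurrences at distance $d\leq\Delta$ would make $d$ a period, so uniqueness
holds.

We build Vishkin's sample~\cite{Vishkin}, which needs no queries. Let
$C_0=[0,\Delta)$. While $|C_{j-1}|\geq2$, let $a$ and $b$ be the least and the
greatest element of $C_{j-1}$. Since $b-a$ is not a period, there is an integer
$s_j$, possibly negative, such that $a+s_j$ and $b+s_j$ are positions of $U$
holding different letters. Then $c+s_j$ is a position of $U$ for each
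$c\in C_{j-1}$. One of the two letters equals $U[c+s_j]$ for at most half of these
$c$; let $C_j$ consist of those $c$. Thus $1\leq|C_j|\leq\Delta/2^j$, and the
process ends with $C_k=\{c^*\}$. Put $p_j=c^*+s_j$.

Assign to a position $x$ of $X$ the row whose $j$-th bit says whether
$X[x+p_j]=U[p_j]$. Suppose that $U$ occurs at $t$ in the given interval of length
$\Delta/2$. Row $t$ consists of ones. If $x=t+c-c^*$ with $c\in C_{j-1}$, then
$X[x+p_j]=U[c+s_j]$, so the $j$-th bit of row $x$ is one exactly when $c\in C_j$.
Hence $f(x)=j$ for $c\in C_{j-1}\setminus C_j$.

Assume that $c^*<\Delta/2$; in the other case exchange left and right. Every
$x>t$ in the interval has the form $t+c-c^*$ with $c\in C_0\setminus\{c^*\}$. So
all these rows contain a zero, and at most $\Delta/2^{j-1}$ of them have $f(x)=j$.
For any set of at most $\Delta/2^i$ such rows, the sum of $f(x)^2$ is at most
\[
W_i=i^2\frac{\Delta}{2^i}+\sum_{j>i}j^2\frac{\Delta}{2^{j-1}}
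   =\Oh\Big(\frac{i^2\Delta}{2^i}\Big) \enspace .
\]

We locate $t$ by binary search. In step $i$, the right half of the current
interval has at most $\Delta/2^i$ rows. If it contains $t$, we are in the first
case of Lemma~\ref{lem:rows}. Otherwise it lies to the right of $t$, and we are in
the second case with $W=W_i$. Deciding this with error $2^{-i}/10$ takes
$\Oh(i^2\sqrt{\Delta/2^i})$ queries, which is $\Oh(\sqrt\Delta)$ over all steps.
Finally we verify the position found, with error $1/10$. If the interval contains
no occurrence, the search returns an arbitrary position within the same number
of queries, and the verification rejects it.
\qed
\end{proof}

\subsubsection*{Information stored}
Let $M$ and $\Delta_0$ be the largest powers of two not exceeding $m/2$ and
$m^{1/4}$, respectively. Put $\Delta_1=M/32$ and $A=[0,M)$.

A \emph{sieve} consists of an anchor $U$ with $|U|\leq M$ and spacing $h$, and of
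at most $\sqrt h$ \emph{tests} $(s,p)$, where $0\leq s<M$ and $0\leq p<m$. A
position $x$ of $X$ \emph{survives} if $U$ occurs at $x$ and $X[x+s]=P[p]$ for
every test. This depends only on the $M$ letters starting at $x$.

The survivor among $h$ consecutive positions has cost $\Oh(\sqrt h)$: we find the
anchor and perform the tests one by one. By Lemma~\ref{lem:first}, the first or
last survivor among $L$ consecutive positions has cost $\Oh(\sqrt{L+h})$.

The procedure \textsc{Prepare} goes through the scales
$\Delta=\Delta_0,2\Delta_0,\ldots,\Delta_1$. At scale $\Delta$ it stores one of the
following:
\begin{enumerate}
\item[\inv1] a position $a\in A$ and a period $d\leq\Delta$ of
$P[a\dd a+4\Delta)$;
\item[\inv2] a sieve with spacing $\Delta_0/2\leq h\leq\Delta$ such that $P$ has
at most $4M/\Delta$ survivors in $A$, together with one of these survivors.
\end{enumerate}

To start, we compare all pairs of letters of $U=P[0\dd4\Delta_0)$, using
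$\Oh(\sqrt m)$ queries. If $U$ has a period $d\leq\Delta_0$, then \inv1 holds with
$a=0$. Otherwise Lemma~\ref{lem:short} gives \inv2, with no tests and with the
survivor $0$.

\subsubsection*{Update}
Consider the step from $\Delta$ to $2\Delta\leq\Delta_1$, and let
$i=\log_2(\Delta_1/\Delta)\geq1$. Note that $8\Delta\leq M/8$, so all fragments
below lie within $P$.

Under \inv1, we look for the first $d$-break of $P[a\dd a+8\Delta)$. If there is
none, we keep $a$ and $d$. If it is $\ell$, we store the sieve with anchor
$P[a\dd a+\ell+1)$, no tests, and the survivor $a$.

Under \inv2, let $N=4M/\Delta$. Cut $A$ into $M/h$ blocks of length $h$ and pack
them into groups of $4N$ slots. There are
$\lceil\Delta/(16h)\rceil\leq\Delta/h$ groups. We run the following procedure
$\kappa i$ times, where $\kappa$ is a large constant. If line 1 or line 2 finds
nothing, that run ends.

\medskip
\noindent\textsc{Thin}
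\begin{enumerate}
\item Make a fresh draw. Let $a$ be the first survivor of $P$ in the drawn blocks.
\item Let $b$ be the first survivor of $P$ in $(a,a+\Delta]\cap A$.
\item Find the least $s\in[0,8\Delta)$ with $P[a+s]\neq P[b+s]$. If there is none,
discard the sieve, store $a$ and $d=b-a$, and finish the update.
\item Choose $c\in\{a,b\}$ by a fair coin, add the test $(s,c+s)$, and store $c$
as the known survivor.
\end{enumerate}

\begin{lemma}\label{lem:prepare}
\textsc{Prepare} makes $\Oh(\sqrt m)$ queries, and with probability at least
$99/100$ it ends with \inv1 or \inv2 at scale $\Delta_1$.
\end{lemma}

\begin{proof}
Consider one update, and assume first that all its searches answer correctly.

Suppose that \inv1 holds. If no break is found, \inv1 holds at scale $2\Delta$.
Otherwise $4\Delta\leq\ell<8\Delta$, and Lemma~\ref{lem:break} gives an anchor with
spacing $\Delta$. It occurs at $a$, and at no more than $M/\Delta$ positions of
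$A$. So \inv2 holds at scale $2\Delta$.

Suppose that \inv2 holds. If line 3 finds no mismatch, then $b-a\leq\Delta$ is a
period of $P[a\dd a+8\Delta)$, which is \inv1 at scale $2\Delta$. Line 4 can only
remove survivors, and it keeps $c$. All updates together add $\Oh(\log^2m)$ tests,
fewer than $\sqrt{\Delta_0/2}$ for large $m$, so we always have a sieve. It
remains to bring the number of survivors in $A$ down from $N$ to $N/2$.

Suppose that a run of \textsc{Thin} starts with more than $N/2$ of them. Call a
survivor $a\in A$ good if there is another one in $(a,a+\Delta]\cap A$. The
remaining survivors are more than $\Delta$ apart, so there are at most
$M/\Delta=N/4$ of those. Thus more than $N/4$ are good. Each block holds at most
one survivor, so by Lemma~\ref{lem:draw} the run reaches line 3 with probability
at least $3/64$. If a mismatch is found there, no position passes both of the
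tests that line 4 may add, so one of them leaves at most $N/2$ survivors. Hence
the run reaches our goal with probability at least $3/128$. For large $\kappa$,
all $\kappa i$ runs miss it with probability at most $2^{-i}/200$.

Each search has cost $\Oh(\sqrt\Delta)$. For line 1 this is
Lemma~\ref{lem:first} applied to at most $\Delta/h$ blocks of cost
$\Oh(\sqrt h)$ each. The update makes $\Oh(i)$ searches. We repeat each of them
$\Oh(i)$ times, so that all are correct except with probability $2^{-i}/200$. The
update then makes $\Oh(i^2\sqrt\Delta)=\Oh(i^22^{-i/2}\sqrt m)$ queries and fails
with probability at most $2^{-i}/100$. Summing over $i\geq1$ proves both claims.
\qed
\end{proof}

\subsubsection*{Scanning the text}
We begin with short texts. A \emph{start} is a position $t\in[0,n-m]$.

\begin{lemma}\label{lem:core}
If there are at most $\lceil m/2\rceil$ starts, the first occurrence of $P$ in $T$
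can be found with $\Oh(\sqrt m)$ queries and error at most $1/10$.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m$ below a constant we compare all letters.
Otherwise we run \textsc{Prepare} and put $\Delta=\Delta_1$, so that
$m/128<\Delta\leq m/64$. In each of the three cases below we obtain $\Oh(1)$
candidates that include the first occurrence, if there is one. We verify them by
Lemma~\ref{lem:first} and return the least one that passes.

\begin{enumerate}
\item \emph{\inv2 holds.} There are at most $128$ survivors in $A$, and we know
one of them, $a^*$. Cover the starts by $\Oh(1)$ intervals $[t_0,t_0+M/2)$, and
suppose that $P$ occurs at $t$ in such an interval. For $a\in A$, the position
$t+a$ survives in $T$ exactly when $a$ survives in $P$. In particular, $t+a^*$ is
a survivor in $J=[t_0+a^*,t_0+a^*+M/2)$. If $a^*<M/2$, the part of $J$ from $t+a^*$
on lies in $t+A$, so $t+a^*$ is among the last $128$ survivors in $J$. If
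$a^*\geq M/2$, the part of $J$ up to $t+a^*$ lies in $t+A$, so it is among the
first $128$. We list these survivors one by one and subtract $a^*$.

\item \emph{\inv1 holds and $P$ has a $d$-break.} There is no $d$-break of $P$ in
$[a+d,a+4\Delta)$. Let $e$ be the first one after this interval or, failing that,
the last one before it. Cover the starts by $\Oh(1)$ intervals
$[t_0,t_0+\Delta)$, and put $z=t_0+a+2\Delta$. If $P$ occurs at $t$ in such an
interval, then $z-t\in[a+d,a+4\Delta)$. By~\eqref{eq:break}, $t+e$ is the first
$d$-break of $T$ after $z$ or, respectively, the last one before $z$. This gives
one candidate per interval.

\item \emph{\inv1 holds and $d$ is a period of $P$.} Let $\alpha\geq0$ be least
such that $T$ has no $d$-break in $[\alpha+d,m)$. It is determined by the last
$d$-break of $T[0\dd m)$. Let $t$ be the first occurrence of $P$. Then $T$ has no
$d$-break in $[t+d,t+m)$, and $t+d\leq m$. So $t\geq\alpha$, and
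$T[\alpha\dd t+m)$ has period $d$. It follows that $t<\alpha+d$, as otherwise $P$
would occur at $t-d$. It also follows that an occurrence of $P[0\dd2d)$ at a
position in $[\alpha,t)$ would extend to an occurrence of $P$. Hence $t$ is the
first start in $[\alpha,\alpha+d)$ at which $P[0\dd2d)$ occurs. Finding that start
is an instance of the lemma with pattern length $2d\leq m/32$. We solve it three
times and take the majority as the candidate.
\end{enumerate}

Apart from \textsc{Prepare} and the recursion, we make $\Oh(1)$ searches of cost
$\Oh(\sqrt m)$. We amplify them to total error $1/100$. The majority in the third
case is wrong with probability at most $3/100$, so the overall error is below
$1/10$. The number of queries satisfies
\[
Q(m)\leq\Oh(\sqrt m)+3\max_{m'\leq m/32}Q(m') \enspace .
\]
Since $3<\sqrt{32}$, we get $Q(m)=\Oh(\sqrt m)$.
\qed
\end{proof}

\begin{theorem}\label{thm:matching}
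For all $1\leq m\leq n$, the first occurrence of a pattern of length $m$ in a text
of length $n$ has cost $\Oh(\sqrt n)$. Deciding whether there is an occurrence
requires $\Omega(\sqrt n)$ queries, even for binary words whose letters can be
read directly.
\end{theorem}

\begin{proof}
Cut the starts into $\Oh(n/m)$ intervals of length at most $\lceil m/2\rceil$. By
Lemmas~\ref{lem:first} and~\ref{lem:core}, the first interval that contains an
occurrence has cost $\Oh(\sqrt m\sqrt{n/m})$. One more use of
Lemma~\ref{lem:core} locates the occurrence.

The lower bound is the usual one: the disjunction of $r$ bits needs
$\Omega(\sqrt r)$ queries~\cite{BBBV}. If $m\geq n/2$, note that $P$ occurs in
$0^n$ exactly when $P$ contains no $1$. If $m<n/2$, note that $10^{m-1}$ occurs in
$Z0^{m-1}$ exactly when $Z$ contains a $1$.
\qed
\end{proof}

\subsubsection*{Borders}
Let $V$ and $W$ be fragments of the input, both of length $L$. An \emph{overlap}
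of $V$ and $W$ is a number $p\in[1,L]$ with $V[L-p\dd L)=W[0\dd p)$.

\begin{theorem}\label{thm:overlap}
The largest overlap of $V$ and $W$ has cost $\Oh(\sqrt L)$. In particular, the
longest border and the shortest period of a word of length $n$ have cost
$\Oh(\sqrt n)$.
\end{theorem}

\begin{proof}
Fix $r\leq L$ and let $r'=\min(L,\lfloor3r/2\rfloor)$. We first show that the
largest overlap in $[r,r']$ has cost $\Oh(\sqrt r)$. Such an overlap begins at a
position $t\in J=[L-r',L-r]$ of $V$ at which $Y=W[0\dd r)$ occurs. By
Theorem~\ref{thm:matching} we find the first two occurrences $t_1<t_2$ of $Y$ in
$J$. If there are fewer than two, we have at most one candidate.

Otherwise $d=t_2-t_1\leq r/2$ is a period of $Y$. Let $e$ be the first $d$-break of
$W[0\dd r')$, or $\infty$ if there is none. Look for the first $d$-break $g$ of $V$
in $[t_1+d,L)$. If it exists, then $g\geq t_1+r\geq t+d$ for all $t\in J$. So
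by~\eqref{eq:break} an overlap can begin only at $t=g-e$. If it does not exist,
then $V[t_1\dd L)$ has period $d$. In this case an overlap begins at $t\in J$
exactly when $Y$ occurs at $t$ and $L-t\leq e$, and Theorem~\ref{thm:matching}
gives the first such $t$. In every case it remains to verify one candidate.

Now partition $[1,L]$ into such ranges, starting with $r=1$ and continuing with
$r'+1$. The $i$-th range from the top has $r\leq(2/3)^{i-1}L$. We treat it with
error $2^{-i}/10$, for a total of
$\sum_i\Oh(i(2/3)^{i/2}\sqrt L)=\Oh(\sqrt L)$ queries.

The lengths of the nonempty borders of a word $X$ are the overlaps of $X[1\dd n)$
and $X[0\dd n-1)$. The shortest period is $n$ minus the length of the longest
border.
\qed
\end{proof}

\section{Minimal rotation}
\label{sec:rotation}

Now let $X$ be a word of length $n\geq2$ over an ordered alphabet. Its indices are
taken modulo $n$, and $R_x=X[x\dd x+n)$ is its rotation at $x\in[0,n)$. We look for
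$x^*$ such that $R_{x^*}$ is lexicographically least.

The least $d>0$ at which $X$ occurs in $XX$ has cost $\Oh(\sqrt n)$ by
Theorem~\ref{thm:matching}. The word $X$ is a power of $X[0\dd d)$, and it suffices
to solve the problem for $X[0\dd d)$, which is trivial if $d=1$. So we assume that
all rotations are distinct.

\subsubsection*{Overview of the algorithm}
Following D\"urr and H\o yer~\cite{DH}, we keep a pivot $c$ and repeatedly replace
it by a random position with a smaller rotation. At such a position, a prefix of
$R_c$ occurs and cannot be extended. We sort these matches by scale and segment,
as in~\cite{GJJ}. A match of length about $2^k$ costs $2^{k/2}$ to examine, but only
$n/2^k$ such matches matter, so each scale can be searched at cost $\Oh(\sqrt n)$.

Rules that discard close occurrences of a common prefix also appear
in~\cite{AJ,WY}. We need a rule that can be checked locally, and under which a
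discarded position stays discarded when the pivot improves.

\subsubsection*{Rivals}
Let $\lambda_c(x)$ be the length of the longest common prefix of $R_x$ and $R_c$.
We call $x$ a \emph{rival} of $c$ if $R_x<R_c$ and
\[
X[x-p\dd x)\neq X[x\dd x+p)\qquad\text{for all }1\leq p\leq\lambda_c(x)\enspace .
\]

\begin{lemma}\label{lem:rival}
The position $x^*$ is a rival of every $c\neq x^*$. If $R_{c'}<R_c$, then every
rival of $c'$ is a rival of $c$.
\end{lemma}

\begin{proof}
Let $c\neq x^*$, so that $\lambda_c(x^*)<n$. If $x^*$ is not a rival, then
$R_{x^*}=uv=v'u$ for some $u$ with $0<|u|<n$. Both $uv'$ and $vu$ are rotations at
positions other than $x^*$. Now $uv'>uv$ gives $v'>v$, while $vu>v'u$ gives $v>v'$,
a contradiction.

For the second claim, $R_x<R_{c'}<R_c$ implies $\lambda_c(x)\leq\lambda_{c'}(x)$.
\qed
\end{proof}

A rival $x$ has \emph{level} $k$ if $2^k\leq\lambda_c(x)+1<2^{k+1}$. Only levels
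with $2^k\leq n$ occur. A \emph{$k$-segment} is a nonempty set of the form
$[j2^k,(j+1)2^k)\cap[0,n)$. The next lemma is our counterpart of the sparsity lemma
of~\cite{GJJ}.

\begin{lemma}\label{lem:sparse}
Let $2^k\leq n$. A $k$-segment contains at most one rival of level at least $k$.
The rival of level exactly $k$ in a given $k$-segment has cost $\Oh(2^{k/2})$.
\end{lemma}

\begin{proof}
Let $Y=X[c\dd c+2^k-1)$, and let $x$ be a rival of level at least $k$. Then $Y$
occurs at $x$. If it also occurred at $x-p$ with $1\leq p\leq|Y|$, we would have
\[
X[x-p\dd x)=Y[0\dd p)=X[x\dd x+p) \quad\text{and}\quad p\leq\lambda_c(x) \enspace ,
\]
which is excluded. So $x$ is the first position of its $k$-segment at which $Y$
occurs. This proves uniqueness.

We find that position $x$ by Theorem~\ref{thm:matching}; for $k=0$ it is the only
position of the segment. Next we find the first mismatch between $R_x$ and $R_c$
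among their first $\min(n,2^{k+1}-1)$ letters, and check that it exists and that
$R_x$ has the smaller letter. This also gives $\lambda=\lambda_c(x)$. Finally,
Theorem~\ref{thm:overlap} checks that $X[x-\lambda\dd x)$ and $X[x\dd x+\lambda)$
have no overlap. Each step has cost $\Oh(2^{k/2})$.
\qed
\end{proof}

\subsubsection*{Update}
Let $N<2n$ be a power of two, meant to bound the number of rivals of the pivot.
Call a level $k$ \emph{active} if $2^k\leq n$ and $2^k<8n/N$. A $k$-segment is
\emph{marked} if it contains a rival of level $k$.

\medskip
\noindent\textsc{Improve}$(N)$
\begin{enumerate}
\item For each active $k$, pack the $k$-segments into groups of $4N$ slots. Make a
fresh draw from all these groups.
\item Find the first marked segment that was drawn, ordering segments by level and
then by position.
\item If there is one, replace the pivot by its rival.
\end{enumerate}

\begin{lemma}\label{lem:improve}
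For a fixed draw, the new pivot has cost $\Oh(\sqrt{(n\log n)/N})$. If the old
pivot has more than $N/2$ and at most $N$ rivals, then with probability at least
$3/64$ over the draw, the new one has at most $N/2$.
\end{lemma}

\begin{proof}
At an active level $k$, at most $\lceil n/(2^{k+2}N)\rceil=\Oh(n/(2^kN))$ segments
are drawn. By Lemmas~\ref{lem:first} and~\ref{lem:sparse}, the first marked one
has cost $\Oh(\sqrt{n/N})$. A further use of Lemma~\ref{lem:first}, over the
$\Oh(\log n)$ levels, gives the first claim.

Call the $\lfloor N/2\rfloor+1$ rivals with the least rotations good. By
Lemma~\ref{lem:rival}, a good rival has at most $N/2$ rivals of its own. Let $k$ be
the least inactive level. If $2^k>n$, every rival has an active level. Otherwise
$2^k\geq8n/N$, and by Lemma~\ref{lem:sparse} at most
$\lceil n/2^k\rceil\leq2n/2^k\leq N/4$ rivals have an inactive level. In both cases
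more than $N/4$ good rivals have an active level. The rivals of active levels
correspond one-to-one to the marked segments in the groups, so
Lemma~\ref{lem:draw} gives the second claim.
\qed
\end{proof}

\subsubsection*{Number of queries and running time}
The whole algorithm is as follows, where $\kappa$ is again a large constant.

\medskip
\noindent\textsc{Minimal-Rotation}
\begin{enumerate}
\item Set the pivot to $0$.
\item For $i=\lceil\log_2n\rceil+1$ down to $1$, run \textsc{Improve}$(2^{i-1})$
exactly $\kappa i$ times.
\item Return the pivot.
\end{enumerate}

\begin{theorem}\label{thm:rotation}
The minimal rotation of a word of length $n$ has cost $\Oh(\sqrt{n\log n})$. It can
also be found with bounded error in quantum time $\Ot(\sqrt n)$.
\end{theorem}

\begin{proof}
The invariant is that iteration $i$ starts with at most $N=2^{i-1}$ rivals. It
holds initially. For each draw of iteration $i$, we compute the new pivot $\Oh(i)$
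times and take the majority, so that all pivots of the iteration are correct
except with probability $2^{-i}/10$. If they are, the number of rivals never grows,
by Lemma~\ref{lem:rival}. By Lemma~\ref{lem:improve}, for large $\kappa$ it falls to
at most $N/2$ except with probability $2^{-i}/10$.

So with probability at least $4/5$ the last iteration leaves no rivals. By
Lemma~\ref{lem:rival}, the pivot is then $x^*$. The number of queries is
\[
\sum_{i\geq1}\Oh\Big(i^2\sqrt{(n\log n)/2^i}\Big)=\Oh\big(\sqrt{n\log n}\big)\enspace .
\]

For the time bound, replace every use of Theorem~\ref{thm:matching} by the
algorithm of~\cite{RV}. It finds an occurrence in a text of length $L$ in time
$\Ot(\sqrt L)$, and binary search turns this into the first occurrence. Implement
Lemma~\ref{lem:first} by Grover's search over subroutines amplified to inverse
polynomial error. A draw need not be written out: as Lemma~\ref{lem:draw} needs
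only pairwise independence, the slot of a group can be computed from its index by
a hash function with a seed of $\Oh(\log n)$ bits. The searches are nested to
constant depth, so these changes cost a polylogarithmic factor in total.
\qed
\end{proof}

\subsubsection*{Remarks}
Theorem~\ref{thm:rotation} also gives the maximal suffix of a word. Append a new
letter smaller than all others, so that rotations are ordered as suffixes, and then
reverse the order of the alphabet.

Testing whether two words of length $n$ are rotations of each other does not
require canonical forms. It suffices to look for one of them in the square of the
other, at cost $\Oh(\sqrt n)$.

\section*{Open problems}

For the minimal rotation, a factor of $\sqrt{\log n}$ remains between
Theorem~\ref{thm:rotation} and the lower bound $\Omega(\sqrt n)$. Can it be removed?
A word $Z$ over $\{0,1,2\}$ contains a fragment from $01^*0$ exactly when the
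minimal rotation of $Z2$ begins with one. For this special case the best bound we
know is also $\Oh(\sqrt{n\log n})$~\cite{CKKSW}, so it is a natural place to start.

Theorem~\ref{thm:matching} counts only queries. We have not determined how few
elementary gates suffice to implement it.

\end{document}
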